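\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problintro}[thmintro]{Problem}

\newcommand{\frakS}{\mathfrak S}
\newcommand{\frakT}{\mathfrak T}
\newcommand{\frakF}{\mathfrak F}
\newcommand{\frakG}{\mathfrak G}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\dist}{\mathrm d}
\newcommand{\diam}{\operatorname{diam}}
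\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\orth}{\perp}
\newcommand{\vis}{\nearrow}

\title[HQC subgroups are HHGs]{Hierarchically quasiconvex subgroups are hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every hierarchically quasiconvex subgroup of a hierarchically hyperbolic group is a hierarchically hyperbolic group, with no assumption on the ambient structure. In particular, this holds for all Morse subgroups, and a relatively hyperbolic group is hierarchically hyperbolic if and only if its peripheral subgroups are.

The structure that we build has cocompact product regions, clean containers, and wedges. It follows that every hierarchically hyperbolic group admits a structure with these three properties, inducing the same coarse median as the original one.
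\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A quasiconvex subgroup of a hyperbolic group is again hyperbolic. It is natural to ask whether the same holds for the \emph{hierarchically hyperbolic groups} (HHGs) of Behrstock, Hagen, and Sisto \cite{HHS_I,HHS_II}, where the role of quasiconvexity is played by \emph{hierarchical quasiconvexity} (HQC). They proved that an HQC subgroup is a hierarchically hyperbolic \emph{space} (HHS) \cite[Proposition 5.6]{HHS_II}. This is a weaker conclusion, since there are groups which are HHSs but not HHGs \cite{PS}. We show that the stronger conclusion holds.

\begin{thmintro}\label{thmA}
Every hierarchically quasiconvex subgroup of a hierarchically hyperbolic group is a hierarchically hyperbolic group.
\end{thmintro}

An HHG must act on its set of domains with finitely many orbits, and this is what a subgroup $H$ does not inherit. If each ball meets only finitely many product regions, as in mapping class groups, then at least the domains on which $H$ has large projection fall into finitely many $H$-orbits. However, the axioms do not require this local finiteness. We therefore select a cofinite family of domains, and let each of them absorb the coordinates of a possibly infinite family of others.

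\subsection*{Improving a hierarchical structure}
The resulting structure is better behaved than the one we start from.

\begin{thmintro}\label{thmB}
Let $H$ be an HQC subgroup of an HHG $(G,\frakS)$. Then $H$ has an HHG structure $\frakF$ with the following properties.
\begin{enumerate}[label=(\Roman*)]
\item The coarse median of $(H,\frakF)$ is at bounded distance from the restriction of the coarse median of $(G,\frakS)$.
\item Every ball meets finitely many standard product regions. The stabiliser of each domain acts coboundedly on its product region and on its coordinate space.
\item $\frakF$ has \emph{clean containers}: the container of a domain can be chosen orthogonal to it.
\item $\frakF$ has \emph{wedges}: two domains with a common subdomain have a largest common subdomain.
\end{enumerate}
\end{thmintro}

Taking $H=G$, every HHG has a structure satisfying (II)--(IV). By (I) and \cite[Proposition 5.11]{RST}, this structure has the same HQC subsets as the given one. Conditions of this kind are often imposed as hypotheses: see \cite{ABD} for clean containers, \cite{BR,HMS} for wedges, and \cite{HagenSisto,OhPark} for coboundedness.

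\subsection*{Morse subgroups}
A subgroup is \emph{Morse}, or strongly quasiconvex, if quasigeodesics with endpoints on it stay within a distance of it that depends only on their constants. Such subgroups are HQC in every structure, so we get statements that make no reference to a choice of hierarchy.

\begin{corintro}\label{corC}
Morse subgroups of HHGs, and in particular hyperbolically embedded subgroups of HHGs, are HHGs. A finitely generated group which is hyperbolic relative to subgroups $P_1,\dots,P_m$ is an HHG if and only if every $P_i$ is an HHG.
\end{corintro}

\subsubsection*{Comparison with the literature}
The ``if'' part of Corollary~\ref{corC} is \cite[Theorem 9.1]{HHS_II}. We are not aware of an earlier proof of Theorem~\ref{thmA}, and ours builds on three earlier ideas. The \emph{maximisation} procedure of Abbott, Behrstock, and Durham \cite{ABD} absorbs superfluous domains into the top-level one; we do something similar at all levels at once. The domains we keep come from iterated orthogonal complements, as in the \emph{hyperclosure} of a cube complex studied by Hagen and Susse \cite{HagenSusse}. Finally, to represent such a complement by actual domains we use the \emph{eyries} of Petyt and Spriano \cite{PS}.

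\subsection*{Towards removing the ambient group}
Once the induced structure on $H$ is in place, the group $G$ is only used to apply the theorem of Petyt and Spriano. This suggests the following, which we do not address.

\begin{problintro}
Suppose that a group acts metrically properly and coboundedly on an HHS by automorphisms, possibly with infinitely many orbits of domains. Is it an HHG?
\end{problintro}

\subsection*{Outline}
Section~\ref{sec:background} collects the background. In Section~\ref{sec:tame} we show that certain orthogonal complements are products of \emph{tame} domains, whose product regions have locally finite orbits. In Section~\ref{sec:descent} we deduce that all orthogonal complements are described by finitely many orbits of tame domains. We attach new hyperbolic spaces to these domains in Section~\ref{sec:spaces}, and we verify the axioms and prove the theorems in Section~\ref{sec:axioms}.

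\section{Background on hierarchical hyperbolicity}\label{sec:background}

\subsection{Definitions}
We recall \cite[Definition 1.1]{HHS_II}. We write $U\propnest V$ for proper nesting. We write $U\vis V$ if $U$ is properly nested in $V$ or transverse to it; equivalently, $V$ is neither nested in nor orthogonal to $U$. For points or subsets of $X$ or of $\C U$, we let $\dist_U(\cdot,\cdot)$ be the diameter of the union of their images in $\C U$. This convention only affects constants.

\begin{defn}\label{defn:HHS}
An \emph{HHS} is a quasigeodesic space $X$ with a set $\frakS$ of \emph{domains}, a constant $E\geq1$, and $E$-hyperbolic spaces $\C U$ for $U\in\frakS$, satisfying the following.
\begin{enumerate}
\item \textbf{Projections.} There are $(E,E)$-coarsely Lipschitz maps $\pi_U\colon X\to 2^{\C U}$ with $E$-quasiconvex images, sending points to nonempty sets of diameter at most $E$.
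\item \textbf{Nesting.} $\nest$ is a partial order with a unique maximal element. If $U\propnest V$ there is a map $\rho^V_U\colon\C V\to2^{\C U}$.
\item \textbf{Orthogonality.} $\orth$ is symmetric and anti-reflexive, and $U\nest V\orth W$ implies $U\orth W$. If $U\nest T$ and some subdomain of $T$ is orthogonal to $U$, then all such subdomains are nested in a \emph{container} $C\propnest T$. Domains which are neither nested nor orthogonal are \emph{transverse}.
\item \textbf{Consistency.} If $U\vis V$ there is a set $\rho^U_V\subseteq\C V$ of diameter at most $E$. For all $x\in X$,
\begin{align*}
\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}&\le E&&\text{if $U,V$ are transverse},\\
\min\{\dist_V(x,\rho^U_V),\dist_U(x,\rho^V_U(\pi_V(x)))\}&\le E&&\text{if }U\propnest V.
\end{align*}
If $U\nest V$, $U\vis Z$ and $V\vis Z$, then $\dist_Z(\rho^U_Z,\rho^V_Z)\le E$.
\item \textbf{Finite complexity.} Chains for $\nest$ have bounded length.
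\item \textbf{Large links.} Given $T\in\frakS$ and $x,y\in X$, let $N=E\dist_T(x,y)+E$. There are at most $N$ domains $T_i\propnest T$, with $\dist_T(x,\rho^{T_i}_T)\le N$, such that every $U\propnest T$ with $\dist_U(x,y)\ge E$ is nested in some $T_i$.
\item \textbf{Bounded geodesic image.} If $U\propnest V$ and a geodesic $\gamma\subseteq\C V$ avoids the $E$-neighbourhood of $\rho^U_V$, then $\diam\rho^V_U(\gamma)\le E$.
\item \textbf{Partial realisation.} Given pairwise orthogonal domains $V_j$ and points $x_j\in X$, there is $z\in X$ with $\dist_{V_j}(z,x_j)\le E$, and with $\dist_Z(z,\rho^{V_j}_Z)\le E$ whenever $V_j\vis Z$.
\item \textbf{Uniqueness.} $\dist_X(x,y)$ is bounded in terms of $\sup_U\dist_U(x,y)$.
\end{enumerate}
A finitely generated group is an \emph{HHG} if it has an HHS structure for a word metric such that: the group acts on $\frakS$ with finitely many orbits, preserving the relations; it acts on $\bigsqcup_U\C U$ through isometries $\C U\to\C(gU)$; and all the $\pi$'s and $\rho$'s are equivariant (see \cite[Section 2.1]{DHS_corr}).
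\end{defn}

A subset $H$ of an HHS is \emph{HQC} if the sets $\pi_U(H)$ are uniformly quasiconvex, and the distance of any point $x$ from $H$ is bounded in terms of the supremum over $U$ of the distance from $\pi_U(x)$ to $\pi_U(H)$.

\begin{notation}\label{not:setting}
Throughout, $H$ is an HQC subgroup of an HHG $(G,\frakS)$. By \cite[Proposition 5.6]{HHS_II}, $H$ is a quasigeodesic space, so it is finitely generated and undistorted, and it is an HHS with index set $\frakS$ and the restricted projections. The $\rho$'s of this structure are obtained from those of $G$ by coarse closest point projection to the sets $\pi_U(H)$. Taking the set of all points that are closest up to an error of $1$, they remain $H$-equivariant.

We denote this HHS by $(X,\frakS)$, where $X$ is $H$ with a word metric. It satisfies all the requirements for an HHG, except that there may be infinitely many orbits of domains. A constant is \emph{uniform} if it depends only on $(X,\frakS)$, and $\approx$ means ``within uniform distance''. We write $[x,y]_U$ for any geodesic from $\pi_U(x)$ to $\pi_U(y)$.
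\end{notation}

\subsection{Frames and standard tools}
A \emph{frame} is a possibly empty set of pairwise orthogonal domains. Frames have uniformly bounded cardinality, say at most $n$ \cite[Lemma 2.1]{HHS_II}. We write $U\nest\bW$ if $U$ is nested in a member of the frame $\bW$; that member is then unique. We write $U\orth\bW$ if $U$ is orthogonal to all members, and $\bW'\nest\bW$ if $W'\nest\bW$ for all $W'\in\bW'$. The \emph{level} $\ell(U)$ is the maximal length of a chain with top element $U$.

\begin{lem}\label{lem:height}
The relation $\nest$ is a partial order on frames, whose chains have uniformly bounded length.
\end{lem}
\begin{proof}
Give $\bW$ the weight $\sum_{W\in\bW}(n+1)^{\ell(W)}$, which is a uniformly bounded integer. If $\bW'\nest\bW$, then each member of $\bW$ is either kept or replaced by at most $n$ domains of smaller level. Hence the weight drops unless $\bW'=\bW$.
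\end{proof}

\begin{lem}\label{lem:tools}
There is a uniform constant $c\ge E$ such that the following hold for all $x,y\in X$.
\begin{enumerate}[label=(\alph*)]
\item\label{t:rho} If $U,U'$ are nested or orthogonal, $U\vis Z$ and $U'\vis Z$, then $\dist_Z(\rho^U_Z,\rho^{U'}_Z)\le c$.
\item\label{t:between} If $U\vis Z$ and $\dist_U(x,y)\ge c$, then $[x,y]_Z$ passes within $c$ of $\rho^U_Z$.
\item\label{t:finite} Only finitely many domains $U$ satisfy $\dist_U(x,y)\ge c$.
\item\label{t:up} For every $B$ there is $N=N(B)$ with the following property. If $N$ distinct domains $U_i\nest T$ satisfy $\dist_{U_i}(x,y)\ge c$, then some $Z\nest T$ with $\dist_Z(x,y)>B$ properly contains one of them.
\item\label{t:path} There is a \emph{hierarchy path} from $x$ to $y$: a sequence of points with uniformly bounded steps, whose projections are uniform unparametrised quasigeodesics. Any two of its points $z,z'$ satisfy $\dist_U(z,z')\le\dist_U(x,y)+c$ for all $U$.
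\item\label{t:median} For $z\in X$ there is a \emph{coarse median} $\mu(x,y,z)\in X$, whose projection to each $\C U$ is $c$-close to $[x,y]_U$, $[y,z]_U$, and $[x,z]_U$.
\item\label{t:splice} Given a frame $\bW=\{W_1,\dots,W_k\}$ and $x_1,\dots,x_k\in X$, there is $z\in X$ with
$$\begin{cases}
\dist_Z(z,x_j)\le c&\text{if }Z\nest W_j,\\
\dist_Z(z,y)\le c&\text{if }Z\orth\bW,\\
\dist_Z(z,\rho^{W_j}_Z)\le c&\text{if }W_j\vis Z.
\end{cases}$$
\end{enumerate}
\end{lem}
\begin{proof}
Item~\ref{t:rho} is consistency together with \cite[Lemma 1.5]{DHS}, and \ref{t:between} follows from consistency and bounded geodesic image. Item~\ref{t:finite} follows from the distance formula \cite[Theorem 4.5]{HHS_II}. For \ref{t:up}, \ref{t:path}, \ref{t:median} see \cite[Lemma 2.5, Theorem 4.4, Section 7]{HHS_II}. For $k=1$, item~\ref{t:splice} is \cite[Construction 5.10]{HHS_II}. In general, apply this case $k$ times, each time using the previous output as $y$, and use \ref{t:rho}.
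\end{proof}

Every domain falls under one of the cases in \ref{t:splice}. When all $x_j$ equal $x$, we denote a point as in \ref{t:splice} by $\langle x,y\rangle_\bW$, or by $\langle x,y\rangle_W$ if $\bW=\{W\}$. It lies in the \emph{product region} $P_\bW=\bigcap_{W\in\bW}P_W$, where
$$P_W=\{z\in X\mid \dist_Z(z,\rho^W_Z)\le c\text{ whenever }W\vis Z\}.$$

The next lemma is a version of the fact that crossing walls in the cubulations of \cite{quasiflats} are labelled by orthogonal domains.

\begin{lem}[Crossing]\label{lem:cross}
There is a uniform constant $c'$ such that, if $[x,y]_U$ is $c'$-far from $[z,w]_U$, and $[x,z]_V$ is $c'$-far from $[y,w]_V$, then $U\orth V$.
\end{lem}
\begin{proof}
Thinness of quadrangles rules out $U=V$. If $U\ne V$ are not orthogonal, we can assume by symmetry that $U\vis V$. Both $\dist_U(x,z)$ and $\dist_U(y,w)$ are large. By Lemma~\ref{lem:tools}\ref{t:between}, both $[x,z]_V$ and $[y,w]_V$ pass close to $\rho^U_V$, a contradiction.
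\end{proof}

We need two more results from the literature.

\begin{thm}[{Petyt--Spriano, \cite[Theorem 5.1]{PS}}]\label{thm:eyries}
For every subgroup $J$ of an HHG there is a $J$-invariant frame, whose members are called the \emph{eyries} of $J$, such that $J$ has unbounded projection to each eyrie, and every domain to which $J$ has unbounded projection is nested in an eyrie.
\end{thm}

\begin{thm}[{Masur--Schleimer; see \cite[Proposition 3.1]{Bowditch}}]\label{thm:guess}
Suppose that every pair of vertices $x,y$ of a connected graph lies in a connected subgraph $L(x,y)$. Suppose that, for some $h$, each $L(x,y)$ lies in the $h$-neighbourhood of $L(x,z)\cup L(z,y)$ for all $z$, and has diameter at most $h$ when $\dist(x,y)\le1$. Then the graph is hyperbolic, and $L(x,y)$ is Hausdorff-close to every geodesic from $x$ to $y$, with constants depending only on $h$.
\end{thm}

\section{Tame domains in orthogonal complements}\label{sec:tame}

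\begin{defn}
The \emph{size} of a domain $U$ is $|U|=\diam\pi_U(X)$, and $U$ is \emph{unbounded} if $|U|=\infty$. We say that $U$ is \emph{$R$-active at $x$} if $\dist_U(y,y')\ge c$ for some $y,y'$ within distance $R$ of $x$. An unbounded domain $T$ is \emph{tame} if, for some $R$, it is $R$-active at every point of $P_T$.
\end{defn}

These notions are $H$-invariant. Since balls of $X$ are finite, Lemma~\ref{lem:tools}\ref{t:finite} gives:
\begin{equation}\label{eq:locfin}
\text{for every $R$, only finitely many domains are $R$-active at $1$.}
\end{equation}

\begin{prop}\label{prop:tame}
Let $\cU$ be one of the following sets:
\begin{enumerate}[label=(\roman*)]
\item $\cU=\frakS$;
\item $\cU=\{U\mid U\nest\bW,\ U\orth V\}$, where $\bW$ is a frame of tame domains, and $\dist_V(p,q)\ge10c$ for some $p\in P_\bW$ and $q\in X$.
\end{enumerate}
Then the maximal unbounded elements of $\cU$ form a frame $\bY$ of tame domains, and
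$$\sup\{|U|\mid U\in\cU,\ U\not\nest\bY\}<\infty.$$
\end{prop}

We divide the proof into four Claims. In them, ``bounded'' quantities may depend on $\bW$, $V$, $p$, and $q$. Notice that $\cU$ is closed under passing to subdomains. Let $J=H$ in case (i). In case (ii), let $J\le H$ be the subgroup fixing $V$ and each member of $\bW$.

\begin{claim}\label{claim:sigma}
There is a map $\sigma\colon X\to X$ such that:
\begin{itemize}
\item $\dist_U(\sigma(z),z)\le2c$ for all $z\in X$ and $U\in\cU$;
\item $\dist_X(\sigma(z),\sigma(z'))$ is bounded in terms of $\dist_X(z,z')$;
\item $\sigma(X)$ lies in a bounded neighbourhood of $J$.
\end{itemize}
\end{claim}
\begin{proof}
In case (i) take the identity. In case (ii) set
$$\sigma(z)=\big\langle p,\langle z,p\rangle_\bW\big\rangle_V,\qquad\sigma'(z)=\big\langle q,\langle z,p\rangle_\bW\big\rangle_V.$$
The first property is immediate. If $Z\notin\cU$, then $\dist_Z(\sigma(z),p)$ is bounded. Indeed, this is clear if $Z\nest V$. If $Z\orth V$ then $Z\not\nest\bW$, and we use that $p\in P_\bW$. If $V\vis Z$, then $\rho^V_Z$ is close to $[p,q]_Z$ by Lemma~\ref{lem:tools}\ref{t:between}, and this geodesic has bounded length. The second property now follows from uniqueness.

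If $W\vis Z$ for some $W\in\bW$, then $Z\notin\cU$, so $\dist_Z(\sigma(z),\rho^W_Z)$ is bounded. By uniqueness, $\sigma(z)$ is at bounded distance from $\langle\sigma(z),\sigma(z)\rangle_\bW\in P_\bW$. Likewise $\sigma'(z)$ is at bounded distance from $\sigma(z)$, while $\dist_V(\sigma(z),\sigma'(z))\ge8c$. Hence $V$ and all members of $\bW$ are $R$-active at $\sigma(z)$, for some $R$ independent of $z$.

Write $\bW=\{W_1,\dots,W_k\}$. By \eqref{eq:locfin}, the tuple $\sigma(z)^{-1}(V,W_1,\dots,W_k)$ takes finitely many values. If $z$ and $z'$ give the same value, then $\sigma(z)\sigma(z')^{-1}\in J$. So $\sigma(X)\subseteq JF$ for a finite set $F$.
\end{proof}

Let $J_0\le J$ be the finite index subgroup fixing each eyrie of $J$. Then $\sigma(X)$ also lies in a bounded neighbourhood of $J_0$. Let $\bY$ be the set of eyries of $J$ that belong to $\cU$.

\begin{claim}\label{claim:eyrie}
Every unbounded $U\in\cU$ is nested in $\bY$. Hence $\bY$ is the set of maximal unbounded elements of $\cU$.
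\end{claim}
\begin{proof}
By Claim~\ref{claim:sigma}, $\pi_U(J)$ is unbounded, so $U$ is nested in an eyrie $Y$. We must check that $Y\in\cU$ in case (ii). If $J_0$ fixes a domain $Z$, then $Z\vis Y$ is impossible: otherwise $J_0$ would preserve the bounded set $\rho^Z_Y$, and $\pi_Y(J)$ would be bounded. So $Y$ is nested in or orthogonal to each of $V$ and the member $W\in\bW$ containing $U$. Since $U\nest Y$, $U\orth V$ and $U\nest W$, we get $Y\orth V$ and $Y\nest W$.
\end{proof}

\begin{claim}
Every $Y\in\bY$ is tame.
\end{claim}
\begin{proof}
Fix $y\in X$ with $\dist_Y(1,y)\ge10c$. Given $x\in P_Y$, choose $g\in J_0$ at bounded distance from $\sigma(x)$. Then $\dist_Z(g,x)$ and $\dist_Z(gy,x)$ are bounded for $Z\nest Y$, independently of $x$ and $Z$. As $x\in P_Y$, uniqueness shows that $\langle g,x\rangle_Y$ and $\langle gy,x\rangle_Y$ are at bounded distance from $x$. Since $gY=Y$, their $\dist_Y$-distance is at least $8c$.
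\end{proof}

\begin{claim}
The domains $U\in\cU$ with $U\not\nest\bY$ have bounded size.
\end{claim}
\begin{proof}
Suppose first that $Y\vis U$ for some $Y\in\bY$. For $g\in J_0$ we have
$$\dist_U(g,\rho^Y_U)=\dist_{g^{-1}U}(1,\rho^Y_{g^{-1}U}),$$
which is bounded in terms of the distance from $1$ to $P_Y$. By Claim~\ref{claim:sigma}, $|U|$ is bounded.

The remaining domains are the $U\in\cU$ with $U\orth\bY$. They form a set closed under passing to subdomains, and each has finite size by Claim~\ref{claim:eyrie}. We bound their sizes by induction on the level. Suppose that those of level less than $\ell$ have bounded size, and let $U$ have level $\ell$ and size greater than $10c$. As $\pi_U$ is coarsely Lipschitz, there are $y,y'$ such that $\dist_U(y,y')$ is at least $10c$ and uniformly bounded.

Let $z=\langle y,1\rangle_U$ and $z'=\langle y',1\rangle_U$. By the inductive hypothesis and uniqueness, $\dist_X(z,z')$ is bounded independently of $U$. Hence so is $\dist_X(\sigma(z),\sigma(z'))$, while $\dist_U(\sigma(z),\sigma(z'))\ge4c$. So $U$ is $R$-active at some point, with $R$ independent of $U$. By \eqref{eq:locfin} these domains lie in finitely many $H$-orbits, so their sizes take finitely many values.
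\end{proof}

This proves Proposition~\ref{prop:tame}. We denote the frame $\bY$ by $\bW_0$ in case (i), and by $\bW|V$ in case (ii). It does not depend on $p$ and $q$, and $h(\bW|V)=h\bW|hV$ for all $h\in H$.

\section{A cofinite family of domains}\label{sec:descent}

\subsection{All orthogonal complements at once}
For $\cA\subseteq\frakS$, let $\cA^\orth$ be the set of domains orthogonal to every element of $\cA$.

\begin{rem}[Outline]
We want to describe $\cA^\orth$ by starting from $\bW_0$ and repeatedly replacing $\bW$ with $\bW|V$, for $V\in\cA$. As $V$ can be active only very far from $P_\bW$, this could produce infinitely many orbits of frames. We therefore replace $V$ with the first domain that becomes active when one leaves $P_\bW$ towards $V$.
\end{rem}

\begin{lem}\label{lem:first}
There are uniform constants $K_0,R_0$ with the following property. Let $\bW$ be a frame, and let $V\not\orth\bW$ have size at least $K_0$. Then there are $V'\in\frakS$, $p\in P_\bW$ and $q\in X$ such that:
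\begin{itemize}
\item $\dist_X(p,q)\le R_0$ and $\dist_{V'}(p,q)\ge10c$;
\item $V'\not\orth\bW$, and $V'\orth U$ for every $U\nest\bW$ with $U\orth V$.
\end{itemize}
\end{lem}
\begin{proof}
Call a domain \emph{admissible} if it satisfies the second condition. We first find $p\in P_\bW$ and $x\in X$ such that $\dist_V(p,x)\ge K_0/2-c_1$, and every $Z$ with $\dist_Z(p,x)\ge c_1$ is admissible. Here $c_1$ is uniform and does not depend on $K_0$.

\smallskip
\textbf{Case 1: $V\nest\bW$.} Choose $a,b$ with $\dist_V(a,b)\ge K_0-1$, and set
$$a'=\langle a,1\rangle_V,\quad b'=\langle b,1\rangle_V,\quad p=\langle a',a'\rangle_\bW,\quad x=\langle b',b'\rangle_\bW.$$
Then $\dist_V(p,x)\approx\dist_V(a,b)$, and $\pi_Z(p)\approx\pi_Z(x)$ unless $Z\nest V$. Every $Z\nest V$ is admissible.

\smallskip
\textbf{Case 2: $W\vis V$ for some $W\in\bW$.} Choose $a$ with $\dist_V(a,\rho^W_V)\ge(K_0-1)/2$, and set
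$$a'=\langle a,1\rangle_V,\quad p=\langle a',a'\rangle_\bW,\quad x=\langle a,p\rangle_V.$$
The bound on $\dist_V(p,x)$ holds because $\pi_V(p)\approx\rho^W_V$. Suppose that $\dist_Z(p,x)$ exceeds a large uniform constant. Then $Z\not\orth V$, and so $\pi_Z(x)\approx\pi_Z(a')$. Since $p$ coarsely agrees with $a'$ on domains nested in or orthogonal to $\bW$, we get $Z\not\nest\bW$ and $Z\not\orth\bW$.

Now let $U\nest W'\in\bW$ with $U\orth V$, and suppose that $Z\not\orth U$. Then $Z\not\nest V$, so $V\vis Z$. Also $Z$ is neither nested in nor orthogonal to $U$ or $W'$, so $U\vis Z$ and $W'\vis Z$. Lemma~\ref{lem:tools}\ref{t:rho} gives
$$\pi_Z(x)\approx\rho^V_Z\approx\rho^U_Z\approx\rho^{W'}_Z\approx\pi_Z(p),$$
a contradiction. Thus $Z$ is admissible.

\smallskip
Let $t=c_1+10c$, and choose $K_0$ so that $K_0/2-c_1\ge t$. Let $q$ be the first point of a hierarchy path from $p$ to $x$ such that $\dist_{V'}(p,q)\ge t$ for some $V'$. All the distances $\dist_Z(p,q)$ are uniformly bounded, hence so is $\dist_X(p,q)$. Finally $\dist_{V'}(p,x)\ge t-c\ge c_1$, so $V'$ is admissible.
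\end{proof}

\begin{prop}\label{prop:descent}
There are $K\ge K_0$ and an $H$-invariant set $\frakG$ of frames of tame domains, with finitely many orbits, such that the following holds. For every set $\cA$ of domains of size at least $K_0$, there is $\bW(\cA)\in\frakG$ such that $\bW(\cA)\subseteq\cA^\orth$, and every $U\in\cA^\orth$ with $|U|\ge K$ is nested in $\bW(\cA)$.
\end{prop}
\begin{proof}
Let $\frakG_0=\{\bW_0\}$. Given $\frakG_i$, consider the pairs $(\bW,V')$ such that $\bW\in\frakG_i$, $V'\not\orth\bW$, and there are $p\in P_\bW$ and $q\in X$ with $\dist_X(p,q)\le R_0$ and $\dist_{V'}(p,q)\ge10c$. Let $\frakG_{i+1}$ consist of the frames $\bW|V'$ for all such pairs. By Proposition~\ref{prop:tame}, these are frames of tame domains.

Suppose that $\frakG_i$ has finitely many orbits. Then there is $R$ such that, for every pair as above, $V'$ and all members of $\bW$ are $R$-active at $p$. Translating by $p^{-1}$ and using \eqref{eq:locfin}, we see that there are finitely many orbits of pairs, and hence of frames in $\frakG_{i+1}$.

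We have $\bW|V'\nest\bW$. The two frames differ, since $V'$ is orthogonal to the first but not to the second. By Lemma~\ref{lem:height}, $\frakG_i$ is empty for large $i$, so $\frakG=\bigcup_i\frakG_i$ has finitely many orbits. Up to the action of $H$, we have applied Proposition~\ref{prop:tame} finitely many times. Choose $K\ge K_0$ larger than all the resulting suprema.

Given $\cA$, we construct frames $\bW_i\in\frakG_i$, starting with $\bW_0$, such that every $U\in\cA^\orth$ with $|U|\ge K$ is nested in $\bW_i$. This holds for $\bW_0$ by the choice of $K$. If $\bW_i\subseteq\cA^\orth$, we stop. Otherwise, pick $V\in\cA$ with $V\not\orth\bW_i$, take $V'$ from Lemma~\ref{lem:first}, and set $\bW_{i+1}=\bW_i|V'$. Any $U$ as above is nested in $\bW_i$ and orthogonal to $V$, hence to $V'$. By the choice of $K$, it is nested in $\bW_{i+1}$. The process stops because $\frakG_i$ is eventually empty.
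\end{proof}

\subsection{The domains we keep}
From now on, a domain is \emph{large} if it has size at least $K$, and $\cA$ always denotes a set of large domains. Notice that $\bW(\cA)$ is exactly the set of maximal large elements of $\cA^\orth$.

\begin{notation}
Let $\frakT=\bigcup_\cA\bW(\cA)$. This is an $H$-invariant set of tame domains with finitely many orbits. For a large domain $U$, let $\cA_U$ be the set of large domains orthogonal to $U$. As $U\in\cA_U^\orth$, there is a unique $\tau(U)\in\bW(\cA_U)$ with $U\nest\tau(U)$. The \emph{class} of $T\in\frakT$ is
$$[T]=\{U\text{ large}\mid\tau(U)=T\}.$$
\end{notation}

\begin{lem}\label{lem:tau}
Let $U,V$ be large domains and let $A,T\in\frakT$.
\begin{enumerate}[label=(\alph*)]
\item\label{m:orth} If $U\orth V$ then $\tau(U)\orth\tau(V)$. In particular, no two elements of $[T]$ are orthogonal.
\item\label{m:nest} If $U\nest T$ then $\tau(U)\nest T$. In particular $T\in[T]$, and $U\nest V$ implies $\tau(U)\nest\tau(V)$.
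\item\label{m:vis} If $A\vis T$, then $U\vis Z$ for all $U\in[A]$ and $Z\in[T]$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{m:orth} Since $V\in\cA_U$, we have $\tau(U)\orth V$. So $\tau(U)\in\cA_V$, and $\tau(V)\orth\tau(U)$.

\ref{m:nest} Let $T\in\bW(\cA)$. Since $U\nest T$, we have $\cA\subseteq\cA_U$, and so $\tau(U)\in\cA^\orth$. Thus $\tau(U)$ is nested in a member of $\bW(\cA)$. This member contains $U$, so it is $T$.

\ref{m:vis} By the previous items, $Z\orth U$ would give $T\orth A$, and $Z\nest U$ would give $T\nest A$.
\end{proof}

Let $\frakF$ be the set of nonempty frames contained in $\frakT$, ordered by $\nest$. Declare $\bA\orth\bB$ if every member of $\bA$ is orthogonal to every member of $\bB$. If there is no large domain then $H$ is finite, and Theorem~\ref{thmB} is trivial. So we assume that there is one, in which case $\bW_0=\bW(\emptyset)$ is the greatest element of $\frakF$.

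\begin{lem}\label{lem:F}
The set $\frakF$ has finitely many $H$-orbits, clean containers, and wedges. Every ball meets $P_\bA$ for only finitely many $\bA\in\frakF$, and the stabiliser of $\bA$ has finitely many orbits on $P_\bA$.
\end{lem}
\begin{proof}
There is $R$ such that every $T\in\frakT$ is $R$-active at every point of $P_T$. By \eqref{eq:locfin}, only finitely many $P_\bA$ contain $1$, and so only finitely many meet a given ball. If $x\in P_\bA$ then $1\in P_{x^{-1}\bA}$, which gives both statements about orbits.

For $B\in\frakT$, fix a set $\cA(B)$ with $B\in\bW(\cA(B))$. For any $\cA$, the frame $\bW(\cA(B)\cup\cA)$ is nested in $\bW(\cA(B))$. Therefore
\begin{equation}\label{eq:cut}
\begin{gathered}
\text{every large $U\nest B$ lying in $\cA^\orth$ is nested in}\\
\text{a member of $\bW(\cA(B)\cup\cA)$ which is itself nested in $B$.}
\end{gathered}
\end{equation}

Let $\bA\nest\bB$. For each $B\in\bB$ take the members of $\bW(\cA(B)\cup\bA)$ that are nested in $B$. Together they form a frame which is nested in $\bB$ and orthogonal to $\bA$, and which therefore differs from $\bB$. By \eqref{eq:cut}, every element of $\frakF$ nested in $\bB$ and orthogonal to $\bA$ is nested in it. So it is a clean container whenever one is required.

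For arbitrary $\bA,\bB\in\frakF$, and each $A\in\bA$ and $B\in\bB$, take the members of $\bW(\cA(A)\cup\cA(B))$ that are nested in both $A$ and $B$. Together they form a frame nested in both $\bA$ and $\bB$. Applying \eqref{eq:cut} to $A$ and to $B$ shows that it is the largest such frame in $\frakT$.
\end{proof}

\section{The new coordinate spaces}\label{sec:spaces}

From now on, we regard $K$ as a uniform constant. Fix a uniform constant $\kappa>K$, large compared with $c$ and with the constants of hierarchy paths.

\begin{defn}
For $T\in\frakT$, let $\D T$ be the graph with vertex set $X$ in which distinct $x,y$ are adjacent if $\dist_U(x,y)\le\kappa$ for all $U\in[T]$. We denote its metric by $\delta_T$.
\end{defn}

We take $\kappa$ large enough that neighbours in the Cayley graph, and consecutive points of a hierarchy path, are at $\delta_T$-distance at most $1$. In particular $\D T$ is connected. By the triangle inequality,
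\begin{equation}\label{eq:lip}
\dist_U(x,y)\le\kappa\,\delta_T(x,y)+\kappa\qquad\text{for all }U\in[T].
\end{equation}
The following is a converse.

\begin{lem}\label{lem:bounded}
If $\dist_U(x,y)\le B$ for all $U\in[T]$, then $\delta_T(x,y)$ is bounded in terms of $B$, independently of $T$.
\end{lem}
\begin{proof}
We can assume that $B\ge K$. Fewer than $N(B)$ domains $U\in[T]$ satisfy $\dist_U(x,y)\ge c$. Otherwise, Lemma~\ref{lem:tools}\ref{t:up} gives $Z\nest T$ containing one of them, with $\dist_Z(x,y)>B$. Then $Z$ is large, and $Z\in[T]$ by Lemma~\ref{lem:tau}\ref{m:nest}, against the hypothesis.

Take a hierarchy path from $x=x_0$ to $y$. Let $x_{i+1}$ be its first point after $x_i$ such that $\dist_{U_i}(x_i,x_{i+1})\ge\kappa/2$ for some $U_i\in[T]$. If there is no such point, set $x_{i+1}=y$ and stop. As $\kappa$ is large, $\delta_T(x_i,x_{i+1})\le1$, and $\dist_{U_i}(x,y)\ge\kappa/2-c\ge c$. So there are fewer than $N(B)$ possibilities for $U_i$. Each occurs a number of times bounded in terms of $B$, because the path projects to an unparametrised quasigeodesic whose endpoints are at distance at most $B$.
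\end{proof}

\begin{prop}\label{prop:hyp}
The graphs $\D T$ are uniformly hyperbolic. Moreover, suppose that $\pi_U(w)$ is $t$-close to $[x,y]_U$ for all $U\in[T]$. Then the distance in $\D T$ from $w$ to any geodesic from $x$ to $y$ is bounded in terms of $t$.
\end{prop}
\begin{proof}
Let $I(x,y)$ be the set of $w\in X$ such that $\pi_U(w)$ is $c$-close to some geodesic $[x,y]_U$ for every $U\in\frakS$. It contains $x$, $y$, and every $\mu(x,y,w)$. Let $L(x,y)$ be the subgraph of $\D T$ spanned by the hierarchy paths from $x$ to the points of $I(x,y)$. It is connected, and its vertices project uniformly close to $[x,y]_U$ for all $U$.

If $w$ is as in the statement, then $\dist_U(w,\mu(x,y,w))$ is bounded in terms of $t$ for all $U\in[T]$. By Lemma~\ref{lem:bounded},
\begin{equation}\label{eq:near}
\text{the $\delta_T$-distance from $w$ to $L(x,y)$ is bounded in terms of $t$.}
\end{equation}
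So it is enough to check the hypotheses of Theorem~\ref{thm:guess}. If $\delta_T(x,y)\le1$, then $L(x,y)$ is uniformly bounded by Lemma~\ref{lem:bounded}.

Now let $w\in L(x,y)$ and $z\in X$. Suppose that there are $U,V\in[T]$ such that $\pi_U(w)$ is $t$-far from $[x,z]_U$, and $\pi_V(w)$ is $t$-far from $[z,y]_V$. As $w$ projects close to $[x,y]_U$ and $[x,y]_V$, hyperbolicity shows that $[x,z]_U$ is far from $[w,y]_U$, and that $[x,w]_V$ is far from $[z,y]_V$. For a sufficiently large uniform $t$, Lemma~\ref{lem:cross} yields $U\orth V$, contradicting Lemma~\ref{lem:tau}\ref{m:orth}.

Hence $w$ projects $t$-close to $[x,z]_U$ for all $U\in[T]$, or $t$-close to $[z,y]_U$ for all $U\in[T]$. By \eqref{eq:near}, $w$ is uniformly close to $L(x,z)\cup L(z,y)$.
\end{proof}

\begin{lem}\label{lem:bgi}
Let $V,T\in\frakT$ with $V\vis T$. Then $P_V$ has diameter at most $1$ in $\D T$. Moreover, there is a uniform integer $r$ such that, if $\delta_V(x,y)\ge2$, then every geodesic of $\D T$ from $x$ to $y$ has a vertex within distance $r$ of $P_V$.
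\end{lem}
\begin{proof}
For $Z\in[T]$ we have $V\vis Z$ by Lemma~\ref{lem:tau}\ref{m:vis}. So all points of $P_V$ project $c$-close to $\rho^V_Z$, which gives the first statement.

If $\delta_V(x,y)\ge2$, there is $U\in[V]$ with $\dist_U(x,y)>\kappa$. For $Z\in[T]$ we also have $U\vis Z$. By Lemma~\ref{lem:tools}\ref{t:rho} and~\ref{t:between}, the set $\pi_Z(P_V)\approx\rho^V_Z\approx\rho^U_Z$ is uniformly close to $[x,y]_Z$. Now apply Proposition~\ref{prop:hyp}.
\end{proof}

\begin{lem}\label{lem:links}
Suppose that $\delta_T(x,y)\le1$. Then the set of $V\in\frakT$ with $V\propnest T$ and $\delta_V(x,y)\ge2$ has fewer than $N(\kappa)$ maximal elements.
\end{lem}
\begin{proof}
For each maximal element $V$, choose $U_V$ maximal among the $U\in[V]$ with $\dist_U(x,y)>\kappa$. These domains are distinct, as the classes are disjoint. If there were $N(\kappa)$ of them, Lemma~\ref{lem:tools}\ref{t:up} would give $V$ and $Z$ with $U_V\propnest Z\nest T$ and $\dist_Z(x,y)>\kappa$. Then $Z$ is large, and $V\nest\tau(Z)\nest T$ by Lemma~\ref{lem:tau}\ref{m:nest}.

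We have $\tau(Z)\ne T$ because $\delta_T(x,y)\le1$, and $\tau(Z)\ne V$ by the maximality of $U_V$. Since $\delta_{\tau(Z)}(x,y)\ge2$, this contradicts the maximality of $V$.
\end{proof}

\section{Proofs of the main results}\label{sec:axioms}

\subsection{The structure}
We take $\frakF$ as the index set, and identify $T\in\frakT$ with the frame $\{T\}$. This identification respects nesting and orthogonality. For $\bA\in\frakF$ and $T\in\frakT$, observe that $\bA\vis T$ if and only if $A\vis T$ for some $A\in\bA$. The remaining data are as follows.
\begin{itemize}
\item The coordinate space of $T\in\frakT$ is $\D T$, and the projection from $X$ is the identity on vertices. The coordinate space of a frame with at least two members is a point.
\item If $\bA\vis T$, the new $\rho^\bA_T$ is $P_\bA$. It has diameter at most $1$ by Lemma~\ref{lem:bgi}.
\item If $V\propnest T$ lie in $\frakT$, the new $\rho^T_V\colon\D T\to2^{\D V}$ sends a vertex to itself, and an interior point of an edge to the two endpoints of that edge.
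\item In all other cases, the new $\rho$'s take as value the whole target space.
\end{itemize}
As $\tau$ and the product regions are $H$-equivariant, so are all these data, with $H$ acting on vertices by left multiplication. In the following proof, the symbols $\rho^U_Z$ and $\dist_Z$ refer to the old structure.

\begin{prop}\label{prop:HHG}
$(H,\frakF)$ is an HHG.
\end{prop}
\begin{proof}
The coordinate spaces are uniformly hyperbolic by Proposition~\ref{prop:hyp}, and the projections are Lipschitz and coarsely surjective. Nesting, orthogonality, finite complexity, and cofiniteness are given by Lemmas~\ref{lem:height} and~\ref{lem:F}. We check the other axioms. Any inequality concerning a one-point coordinate space is trivial, so we omit these.

\smallskip
\textbf{Consistency.} Let $T,T'\in\frakT$ be transverse, and fix $p\in P_{T'}$ and $p'\in P_T$. Suppose that $\delta_T(x,p)\ge2$ and $\delta_{T'}(x,p')\ge2$. Then there are $Z\in[T]$ and $Z'\in[T']$ with $\dist_Z(x,p)>\kappa$ and $\dist_{Z'}(x,p')>\kappa$. By Lemma~\ref{lem:tau}\ref{m:vis} we have $Z\vis Z'$ and $Z'\vis Z$, so $Z$ and $Z'$ are transverse. Moreover $\pi_Z(p)\approx\rho^{T'}_Z\approx\rho^{Z'}_Z$, and symmetrically $\pi_{Z'}(p')\approx\rho^Z_{Z'}$. As $\kappa$ is large, this violates consistency for $Z$ and $Z'$.

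Consistency for nested elements of $\frakT$ is immediate, since the downward map is the identity on vertices. Finally, let $\bA\nest\bB$ with $\bA\vis T$ and $\bB\vis T$. Choose $A\in\bA$ with $A\vis T$, and $B\in\bB$ containing $A$; then $B\vis T$. For all $Z\in[T]$ we get
$$\pi_Z(P_\bA)\approx\rho^A_Z\approx\rho^B_Z\approx\pi_Z(P_\bB),$$
so $P_\bA\cup P_\bB$ has diameter at most $1$ in $\D T$.

\smallskip
\textbf{Bounded geodesic image.} Let $V\propnest T$, and let $\gamma\subseteq\D T$ be a geodesic avoiding the $(r+1)$-neighbourhood of $P_V$. Apply Lemma~\ref{lem:bgi} to the subsegments of $\gamma$ and to the edges containing its endpoints. It shows that the image of $\gamma$ in $\D V$ has diameter at most $3$.

\smallskip
\textbf{Large links.} For a frame with at least two members, take its members as the $T_i$. Now let $T\in\frakT$, and let $x=x_0,\dots,x_m=y$ be a geodesic of $\D T$. List, for every $k$, the maximal elements given by Lemma~\ref{lem:links} for the pair $x_k,x_{k+1}$. The list has at most $mN(\kappa)$ entries. By Lemma~\ref{lem:bgi}, their product regions are within distance $m+r$ of $x$ in $\D T$.

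Let $V\in\frakT$ be properly nested in $T$, and not nested in any entry of the list. Then $\delta_V(x_k,x_{k+1})\le1$ for all $k$. If no $x_k$ is within $r$ of $P_V$, then $\delta_V(x,y)\le1$ by Lemma~\ref{lem:bgi}. Otherwise let $x_i$ and $x_j$ be the first and last such vertices, so that $j-i\le2r+1$. By Lemma~\ref{lem:bgi}, the parts of the geodesic before $x_i$ and after $x_j$ each have $\delta_V$-diameter at most $1$. Hence $\delta_V(x,y)\le2r+5$.

\smallskip
\textbf{Partial realisation.} The union of pairwise orthogonal elements $\bA_j\in\frakF$ is a frame $\bA$. Suppose that a vertex $x_j$ is given for each $\bA_j$ of the form $\{T_j\}$. By Lemma~\ref{lem:tools}\ref{t:splice}, there is $z\in P_\bA$ with $\dist_Z(z,x_j)\le c$ for all $Z\nest T_j$, so that $\delta_{T_j}(z,x_j)\le1$. Moreover $z\in P_{\bA_j}$ for every $j$, as required.

\smallskip
\textbf{Uniqueness.} Suppose that $\delta_T(x,y)\le B$ for all $T\in\frakT$. Every large domain $U$ lies in some class, so $\dist_U(x,y)\le\kappa B+\kappa$ by \eqref{eq:lip}. Every other domain has size less than $K$. We conclude by uniqueness for $(X,\frakS)$.
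\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Theorem~\ref{thmA} is Proposition~\ref{prop:HHG}, and properties (III) and (IV) are in Lemma~\ref{lem:F}.

For (I), Proposition~\ref{prop:hyp} shows that, in every $\D T$, the point $\mu(x,y,z)$ is uniformly close to all three sides of a geodesic triangle with vertices $x,y,z$. So $\mu$ is a coarse median for $(H,\frakF)$. It is at bounded distance from the coarse median of $G$, since the two have uniformly close projections to every $\C U$.

For (II), fix $t\ge1$. The standard product region of $\bA\in\frakF$ is the set of $x$ which are $t$-close to $P_\bA$ in $\D T$ whenever $\bA\vis T$. It contains $P_\bA$. Conversely, let $x$ belong to it, and let $A\vis Z$ for some $A\in\bA$. If $Z$ is large then $A\vis\tau(Z)$, so $\dist_Z(x,P_\bA)$ is bounded in terms of $t$ by \eqref{eq:lip}. If $Z$ is not large, this distance is less than $K$. By uniqueness, the distance from $x$ to $\langle x,x\rangle_\bA\in P_\bA$ is bounded in terms of $t$.

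The assertions about product regions now follow from Lemma~\ref{lem:F}. Finally, every vertex $x$ of $\D T$ is within distance $1$ of $\langle x,x\rangle_T\in P_T$. So the stabiliser of $T$ also acts coboundedly on $\D T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Morse subgroups of an HHG are HQC \cite[Theorem 6.3]{RST}, so Theorem~\ref{thmA} applies to them. Hyperbolically embedded subgroups are Morse \cite{Sisto}, and so are the peripheral subgroups of a relatively hyperbolic group \cite[Lemma 4.15]{DS}. The remaining implication is \cite[Theorem 9.1]{HHS_II}.
\end{proof}

\begin{thebibliography}{BHS21}

\bibitem[ABD21]{ABD} C.~Abbott, J.~Behrstock, and M.~G. Durham, \emph{Largest acylindrical actions and stability in hierarchically hyperbolic groups}, Trans. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem[BHS17]{HHS_I} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces I: Curve complexes for cubical groups}, Geom. Topol. 21 (2017).

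\bibitem[BHS19]{HHS_II} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. 299 (2019).

\bibitem[BHS21]{quasiflats} J.~Behrstock, M.~Hagen, and A.~Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. 170 (2021).

\bibitem[BR20]{BR} F.~Berlai and B.~Robbio, \emph{A refined combination theorem for hierarchically hyperbolic groups}, Groups Geom. Dyn. 14 (2020).

\bibitem[Bow14]{Bowditch} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014).

\bibitem[DS05]{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem[DHS17]{DHS} M.~G. Durham, M.~Hagen, and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 21 (2017).

\bibitem[DHS20]{DHS_corr} M.~G. Durham, M.~Hagen, and A.~Sisto, \emph{Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 24 (2020).

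\bibitem[HMS23]{HMS} M.~Hagen, G.~Mangioni, and A.~Sisto, \emph{A combinatorial structure for many hierarchically hyperbolic spaces}, arXiv:2308.16335.

\bibitem[HS26]{HagenSisto} M.~Hagen and A.~Sisto, \emph{Coarse embeddings of products of trees as quasi-isometry invariants}, arXiv:2607.08356.

\bibitem[HS20]{HagenSusse} M.~Hagen and T.~Susse, \emph{On hierarchical hyperbolicity of cubical groups}, Israel J. Math. 236 (2020).

\bibitem[OP25]{OhPark} S.~Oh and J.~Park, \emph{Embeddability of right-angled Artin groups into hierarchically hyperbolic groups}, arXiv:2509.02454.

\bibitem[PS23]{PS} H.~Petyt and D.~Spriano, \emph{Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. 17 (2023).

\bibitem[RST23]{RST} J.~Russell, D.~Spriano, and H.~C. Tran, \emph{Convexity in hierarchically hyperbolic spaces}, Algebr. Geom. Topol. 23 (2023).

\bibitem[Sis16]{Sisto} A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016).

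\end{thebibliography}
\end{document}
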